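\documentstyle[preprint,revtex]{aps}
\begin{document}
\begin{title}
Flavor Asymmetry of the Nucleon Sea:\\
Cutoff-Independent Bounds for Dilepton Production
\end{title}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
When pion emission in the chiral quark model is iterated to all orders, the
excess $\bar d-\bar u$ becomes a positive convolution of the measured
$F_2^p-F_2^n$, independent of the constituent wave function and of the
starting scale.  The Gottfried sum then confines the excess to an optimal
band that covers every form factor $|F|\le1$ in the pion virtuality, and
obeys a sum rule in which the form factor matters by less than five percent.
The familiar ceiling $\bar d/\bar u\le11/7$ is replaced by a sharp bound in
terms of structure functions.  An estimate with no parameter fitted to
dilepton data is compatible with the final SeaQuest results.
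\end{abstract}

Eichten, Hinchliffe, and Quigg (EHQ) traced the defect in the Gottfried sum to
the emission of Goldstone bosons by constituent quarks \cite{ehq}, and
predicted its effect on the yields of muon pairs from hydrogen and deuterium
\cite{ehq2}.  Their prediction rested on a single emission, a particular
cutoff, and a particular set of input distributions.  The SeaQuest experiment
has now reported its final comparison of the two targets \cite{sq}.  We show
in this paper that all three restrictions can be lifted, so that dilepton data
test the mechanism itself.  The principal results are
Eqs.~(\ref{main}), (\ref{ceiling}), (\ref{band}), and (\ref{rule}).

At forward rapidity, where antiquarks in the beam may be neglected, the
lowest-order yield per nucleon from a nucleus with $Z$ protons and $N=A-Z$
neutrons, relative to an isoscalar target, is \cite{ehq2,ellis}
\begin{equation}
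R_A(x)=1+\frac{N-Z}{A}\,\chi\,\frac{\Delta(x)}{\bar d(x)+\bar u(x)}\;,
\qquad \Delta\equiv\bar d-\bar u\;. \label{ratio}
\end{equation}
Here $\chi=(4u-d)/(4u+d)$ is evaluated at the momentum fraction of the beam
quark, and $(N-Z)/A=-1$ for hydrogen.  The isoscalar yield measures
$\bar d+\bar u$, so the task of a model is to supply $\Delta$.

It is useful to work with the combinations
\begin{eqnarray}
T&=&u+\bar u-d-\bar d\;,\qquad V=u-\bar u-d+\bar d=T+2\Delta\;,\nonumber\\
\Sigma&=&u+\bar u+d+\bar d\;,\qquad S=u-\bar u+d-\bar d\;.
\end{eqnarray}
Lepton scattering determines $T=3(F_2^p-F_2^n)/x$, and neutrino scattering
determines $S$.  We take $T\ge0$ and $S>0$, as observed.  With the notation
$f_n=\int_0^1dx\,x^{n-1}f(x)$, we have $V_1=1$, and the Gottfried sum is
$I_G=T_1/3$.  EHQ used the value $I_G=0.240\pm0.016$ of the New Muon
Collaboration, later revised to $0.235\pm0.026$ \cite{nmc}.  We write
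\begin{equation}
(f\otimes g)(x)=\int_x^1\frac{dy}{y}\,f(y)\,g(x/y)\;,\qquad
e^{f}=\delta+f+\frac{1}{2}f\otimes f+\cdots\;,
\end{equation}
where $\delta\equiv\delta(1-x)$.  Convolution is commutative, multiplies
moments, and preserves positivity.

Later calculations in the chiral quark model also chose a constituent wave
function, a cutoff, and a starting scale \cite{later}.  From one of them the
E866 Collaboration concluded that the predicted $\Delta$ is too soft
\cite{peng}.  Reviews add that the model cannot give $\bar d/\bar u>11/7$
\cite{gp}, a value that four of the six SeaQuest central values exceed.
Models that attach the pions to the whole nucleon describe the data, for
chosen regulators, with one pion \cite{cloud} or, in a scalar theory, with up
to three \cite{cao}.  Closest to our approach is the work of Ball and Forte
\cite{bf}, who put meson emission into evolution equations for the Gottfried
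sum and for $F_2^p-F_2^n$.  We borrow that idea, together with the old
observation that a constituent wave function factors out of moments
\cite{acmp}.  To our knowledge, the resulting closed relation between
observables and the optimal bounds are new.

Consider the following model.  The proton starts with arbitrary non-negative
distributions for which $\bar u=\bar d$.  As an ordering variable $t$
advances, every light quark and antiquark emits charged pions with momentum
fraction $y$ at a rate $p(y,t)\ge0$, and neutral pions at half that rate.  The
recoil distribution is $\tilde p(z)=p(1-z)$.  A pion is counted through its
quark and antiquark, which may emit in turn.  Each has a distribution
$v(z)=v(1-z)\ge0$ with $v_1=1$, so that $v_2=1/2$.  Emissions are independent:
like EHQ, we neglect interference.  The total flux is $P=\int p\,dt$, and we
define
\begin{equation}
k=P\otimes v\;,\qquad a=P_1=k_1\;.
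\end{equation}

Leading-order QCD evolution and the emission of isoscalar mesons may act
before, during, or after the pion emission.  They contribute a kernel
${\cal A}$, common to $u,d,\bar u,\bar d$, which is non-negative away from
$z=1$ and has ${\cal A}_1=0$.  They also contribute a common source $J\ge0$.
With $\dot k=p\otimes v$, the distributions obey
\begin{eqnarray}
\frac{du}{dt}&=&{\cal A}\otimes u-\frac32p_1u
 +\tilde p\otimes\left(\frac u2+d\right)
 +\dot k\otimes\left(u+\bar d+\frac\Sigma4\right)+J\;,\nonumber\\
\frac{d\bar d}{dt}&=&{\cal A}\otimes\bar d-\frac32p_1\bar d
 +\tilde p\otimes\left(\frac{\bar d}2+\bar u\right)
 +\dot k\otimes\left(u+\bar d+\frac\Sigma4\right)+J\;, \label{evol}
\end{eqnarray}
and the two equations obtained by $u\leftrightarrow d$,
$\bar u\leftrightarrow\bar d$.  The term $u+\bar d$ counts the parents of a
$\pi^+$, and $\Sigma/4$ comes from the $\pi^0$.  One step from $uud$ gives
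$\bar d_1=11a/4$ and $\bar u_1=7a/4$, so Eq.~(\ref{evol}) is the continuous
iteration of the map used by EHQ.

The four combinations decouple.  With $b=\frac32p_1\delta+\frac12\tilde p$ and
${\cal B}={\cal A}+\frac32(\tilde p-p_1\delta)$,
\begin{eqnarray}
\dot T&=&({\cal A}-b)\otimes T\;,\qquad
\dot V=({\cal A}-b+2\dot k)\otimes V\;, \label{isov}\\
\dot S&=&{\cal B}\otimes S\;,\qquad\qquad\;\,
\dot\Sigma=({\cal B}+3\dot k)\otimes\Sigma+4J\;. \label{isos}
\end{eqnarray}
Because $V=T$ at the start and all the kernels commute, Eq.~(\ref{isov}) gives
$V=e^{2k}\otimes T$.  Its first moment fixes $a$, and so
\begin{equation}
\Delta(x,Q^2)=\frac12\left(e^{2k}-\delta\right)\otimes T(x,Q^2)\;,\qquad
2a=\lambda\equiv-\ln 3I_G\;. \label{main}
\end{equation}
This holds at every $Q^2$ above the scales at which pions are emitted, with
the same $k$.  The initial distributions, the starting scale, the quark
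recoil, and the gluon radiation have all been absorbed into the measured $T$.
Kaon emission changes nothing, since it only adds to ${\cal A}$ and supplies
isoscalar sources that cancel in Eq.~(\ref{isov}).  The kernel in
Eq.~(\ref{main}) is positive, so $\Delta\ge0$ at every $x$.  No choice of flux
can produce the reversal of sign suggested by the last E866 points
\cite{towell}.

The fractional asymmetry is bounded as well; for this bound we omit kaons.
The difference $Y=\Sigma-e^{3k}\otimes S$, with $k$ accumulated up to $t$,
obeys the same equation as $\Sigma$ and starts from $2(\bar u+\bar d)\ge0$.
The kernel ${\cal B}+3\dot k$ is non-negative away from $z=1$, so its
exponential is a positive measure and $Y$ stays non-negative.  Since
$\bar d+\bar u=(\Sigma-S)/2$,
\begin{equation}
\bar d+\bar u\ge\frac12\left(e^{3k}-\delta\right)\otimes S\;. \label{sea}
\end{equation}
Let $\beta(x)=\sup_{w\ge x}T(w)/S(w)$.  Insert $T\le\beta S$ in
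Eq.~(\ref{main}) and compare with Eq.~(\ref{sea}) term by term, using
$2^\ell\le\frac23\,3^\ell$ for $\ell\ge1$.  The result is
\begin{equation}
0\le\frac{\bar d-\bar u}{\bar d+\bar u}\le\frac23\,\beta(x)\;,
\qquad\mbox{or}\qquad
1\le\frac{\bar d}{\bar u}\le\frac{3+2\beta(x)}{3-2\beta(x)}\;.
\label{ceiling}
\end{equation}
For hydrogen, Eq.~(\ref{ratio}) then gives
$1-\frac23\chi\beta\le R_p\le1$, for any flux and any $v$.

The constant $2/3$ cannot be lowered.  It is approached as $a\rightarrow0$ if
the initial quarks have $T=\beta S$ and there is no symmetric sea.  The value
$11/7$ is the special case $\beta=1/3$, which corresponds to up and down
quarks of identical shape.  The largest SeaQuest value, $\bar d/\bar u=1.93$,
requires only $\beta\ge0.48$.  That is met if $d/u$ falls to about $0.35$ at
some larger $x$, as it does in global fits \cite{ct18}.

To go further we need the flux.  In the Manohar--Georgi model \cite{gm}, with
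a form factor $F(\tau)$ in the spacelike pion virtuality $\tau$, it has the
Sullivan form \cite{ehq,sull}
\begin{equation}
P(y)=G\,y\int_{M^2y^2/(1-y)}^\infty d\tau\,
\frac{\tau\,F^2(\tau)}{(\tau+m_\pi^2)^2}\;,\qquad
G=\frac{g_A^2M^2}{8\pi^2f_\pi^2}\;. \label{flux}
\end{equation}
EHQ chose $F^2=\theta(\Lambda^2-\tau)$.  We assume only $0\le F^2\le1$.  For
numerical values we use the quark axial coupling $g_A=0.75$, the constituent
mass $M=350$~MeV, $f_\pi=93$~MeV, and $m_\pi=140$~MeV.  Then $G=0.101$ and
$\mu\equiv m_\pi^2/M^2=0.16$.

The substitution $\tau=M^2c^2/(1-c)$ turns Eq.~(\ref{flux}) into a
convolution, $P(y)=\int_y^1dc\,(2y/c^2)\,\nu(c)$.  Thus
\begin{equation}
k=\kappa\otimes\nu\;,\qquad \kappa=(2y)\otimes v\;,\qquad
\nu(c)=\frac G2\,F^2\,\frac{h(c)}{1-c}\;,\qquad
h(c)=\frac{(2-c)\,c^5}{[c^2+\mu(1-c)]^2}\;. \label{factor}
\end{equation}
All the dependence on the form factor now lies in the probability density
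$\rho=\nu/a$.  Define $\Phi_\ell(x)=x\,(\kappa^{\otimes\ell}\otimes T)(x)$,
taken to vanish for $x\ge1$.  Equation~(\ref{main}) becomes
\begin{equation}
x\Delta(x)=\frac12\sum_{\ell\ge1}\frac{\lambda^\ell}{\ell!}
\int\prod_{i=1}^\ell dc_i\,\rho(c_i)\;
\Phi_\ell\!\left(\frac{x}{c_1\cdots c_\ell}\right)\;. \label{series}
\end{equation}

Let $\rho_\Lambda$ belong to the sharp cutoff that gives the same
$a=\lambda/2$.  Such a cutoff exists for every $a$, because $h/(1-c)$ is not
integrable at $c=1$.  The condition $F^2\le1$ implies
\begin{equation}
\int_0^c\rho\le\min\left\{1,\;\frac{G}{\lambda}\int_0^c
\frac{h(c')\,dc'}{1-c'}\right\}=\int_0^c\rho_\Lambda\;.
\end{equation}
Integration by parts then shows that the $\rho$ average of any non-decreasing
function of $c$ lies between its $\rho_\Lambda$ average and its value at
$c=1$.

Let $x_*$ be a point beyond which $\Phi_1$ does not increase; it is read off
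from $T$ and $v$.  Since
$\Phi_\ell(x)=\int dz\,\kappa^{\otimes(\ell-1)}(z)\,\Phi_1(x/z)$, no
$\Phi_\ell$ increases beyond $x_*$.  For $x\ge x_*$, every integrand in
Eq.~(\ref{series}) is therefore non-decreasing in each $c_i$.  Replacing the
densities one at a time, we obtain
\begin{equation}
\Delta_-\equiv\frac12\left(e^{\lambda\kappa\otimes\rho_\Lambda}-\delta\right)
\otimes T\;\le\;\bar d-\bar u\;\le\;
\frac12\left(e^{\lambda\kappa}-\delta\right)\otimes T\equiv\Delta_+\;.
\label{band}
\end{equation}
The integrals $\int_x^1\Delta$ obey the corresponding inequalities at every
$x$.  To see this, replace $\Phi_\ell(x)$ in Eq.~(\ref{series}) by
$\int_x^1\kappa^{\otimes\ell}\otimes T$, which never increases.

Both edges are optimal.  The lower one is attained by the sharp cutoff.  The
upper one is approached by $F^2=\epsilon\,\theta(\Lambda_\epsilon^2-\tau)$ as
$\epsilon\rightarrow0$ at fixed $a$, for then $\rho$ concentrates at $c=1$.
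The upper edge does not involve $g_A$, $M$, $f_\pi$, or $m_\pi$.  For the flat
distribution $v=1$ of a pointlike pion in the chiral limit \cite{dra}, we have
$\kappa(z)=2(1-z)$, and
\begin{equation}
\Delta_+(x)=-3\ln(3I_G)\int_x^1\frac{dw}{w^2}\left(1-\frac xw\right)
\left[F_2^p(w)-F_2^n(w)\right]+O(\lambda^2)\;. \label{simple}
\end{equation}

For the momentum carried by the excess, the shape of $v$ drops out too.
Equation~(\ref{factor}) gives $\kappa_2=\frac23\cdot\frac12=\frac13$ and
$\nu_2=a-\frac12G\int_0^1F^2h\,dc$.  The second moment of Eq.~(\ref{main}) is
$V_2=e^{2\nu_2/3}\,T_2$, or
\begin{equation}
\left[\frac{\int_0^1dx\,x\,(u+\bar u-d-\bar d)}
{\int_0^1dx\,x\,(u-\bar u-d+\bar d)}\right]^3
=3I_G\,\exp\left(G\int_0^1F^2h\,dc\right)\;. \label{rule}
\end{equation}
The integral on the right converges without any cutoff.  It is at most
$\bar h\equiv\int_0^1h\,dc$, which equals $2/3$ for $\mu=0$ and $0.45$ for
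$\mu=0.16$.  The exponential thus lies between 1 and 1.05 for every form
factor.  Equation~(\ref{rule}) determines the Gottfried sum from two momentum
fractions that are insensitive to small $x$.  Conversely, $I_G=0.24$ implies
\begin{equation}
0.049\le\Delta_2/T_2\le0.058 \label{mom}
\end{equation}
at every $Q^2$.

Bounds of the same kind survive if the emission is iterated only finitely many
times, or just once as in Ref.~\cite{ehq2}.  Divide the $\tau$ integral in
Eq.~(\ref{flux}) among the steps, so that $k_i=\kappa\otimes\nu_i$ has weight
$a_i<1/2$.  Step $i$ multiplies $T$ by $\delta-b_i$ and $V$ by
$\delta-b_i+2k_i$, where $b_i$ is positive and has first moment $2a_i$.  Hence
$3I_G=\prod_i(1-2a_i)$ and
\begin{equation}
V=\bigotimes_i\left[\delta+2k_i\otimes
(\delta+b_i+b_i\otimes b_i+\cdots)\right]\otimes T\;.
\end{equation}
It follows that $\Delta=\kappa\otimes\omega\otimes T$, where $\omega\ge\nu$ is
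a positive measure of total weight $(1-3I_G)/6I_G$.  Also
$a=\sum_ia_i\ge(1-3I_G)/2$.  The argument that led to Eq.~(\ref{band}) now
gives, for $x\ge x_*$,
\begin{equation}
\frac{1-3I_G}{2}\,\kappa\otimes\rho_{\Lambda'}\otimes T\;\le\;\Delta\;\le\;
\frac{1-3I_G}{6I_G}\,\kappa\otimes T\;,
\end{equation}
where $\Lambda'$ is the sharp cutoff with $a=(1-3I_G)/2$.  The range
(\ref{mom}) widens to
$(1-3I_G-G\bar h)/6\le\Delta_2/T_2\le(1-3I_G)/18I_G$, that is, to
0.039--0.065.

Beyond leading order in QCD, $V$ and $T$ evolve with different kernels
$P^-_{\rm ns}$ and $P^+_{\rm ns}$ \cite{sach}.  The relation
$V=e^{2k}\otimes T$ remains exact if
$\int d\ln Q^2\,(P^-_{\rm ns}-P^+_{\rm ns})$ is added to $2k$.  For three
flavors, the first moment of this term begins with
$0.036\,[\alpha_s(Q_0)-\alpha_s(Q)]/\pi$ \cite{bkm}, to be compared with
$\lambda\approx0.33$.  We have neglected it in the bounds.

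We now compare with experiment, by way of illustration rather than as a fit.
We take $I_G=0.24$, so that $\lambda=0.3285$, and $v=1$.  At the SeaQuest scale
$Q^2=25.5~{\rm GeV}^2$ we use the simple form $T=3.24\,(1-x)^{7/2}$.  It has
the chosen $I_G$, and its moments $T_2$ and $T_4$ are within a few percent of
those of a global fit \cite{input}.  With $s=\sqrt{1-x}$,
\begin{equation}
\kappa\otimes T=6.48\left[(2+7x)\left({\rm artanh}\,s-s-\frac{s^3}3
-\frac{s^5}5\right)-\frac97s^7\right]\;. \label{closed}
\end{equation}
The function $\Phi_1$ has a single maximum, near $x=0.056$, so all the SeaQuest
points lie above $x_*$.  The sharp cutoff is at $c=0.985$, or
$\Lambda\approx2.8$~GeV.

The band is given in Table~\ref{tab}.  The measured points lie slightly above
its upper edge, five of them by less than one standard deviation and the other
by 1.5.  For $\int_{0.13}^{0.45}\Delta\,dx$ the band is 0.013--0.016, and
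SeaQuest finds $0.018\pm0.003$.  With $T_2\approx0.13$, Eq.~(\ref{mom}) gives
$\Delta_2=0.0064$--$0.0075$, and E866 reported $0.0075\pm0.0011$ \cite{peng}.
An asymmetry that is too soft is therefore not a necessary feature of the
mechanism.

The form factor is no longer the main uncertainty in these integrals.  It moves
the SeaQuest integral by about $\pm12\%$, whereas an error of $\pm0.026$ in
$I_G$ changes $\lambda$, and the band with it, by about a third.  The value
$I_G=0.255$ implied by the E866 integral \cite{towell} would put the upper edge
about 1.6 standard deviations below the SeaQuest integral.  The comparison
cannot be stronger than our simple form for $T$.  A precise test should insert
fitted distributions in Eq.~(\ref{band}) and compute the yields at
next-to-leading order, which we have not done.

Our results are statements about the chiral quark model with independent
emissions, and are not theorems of QCD.  Equations~(\ref{band}) and
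(\ref{rule}) require in addition that the form factor depend only on the pion
virtuality.  Within that framework, lepton scattering fixes both the size and
the shape of the asymmetry seen in dilepton production, up to a band that no
wave function, starting scale, or cutoff can widen.  Present data lie at the
top of the band.  If a better value of $I_G$ and better hydrogen and deuterium
yields place them clearly above it, that would be evidence for another source
of the asymmetry, such as the coherent emission of pions by several quarks.

\begin{table}
\caption{The band (\protect\ref{band}) for $\bar d-\bar u$ at
$Q^2=25.5~{\rm GeV}^2$, and the SeaQuest values \protect\cite{sq} with
statistical and systematic errors added in quadrature.  The second column is
the leading term of $\Delta_+$, from Eq.~(\protect\ref{closed}).  The next two
include the $\ell=2$ term of Eq.~(\protect\ref{series}), which is at most
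about 3\%.  They were evaluated by hand with Simpson's rule, and their last
digits are approximate.}
\label{tab}
\begin{tabular}{ccccc}
$x$ & $\frac12\lambda\,\kappa\otimes T$ & $\Delta_-$ & $\Delta_+$ & SeaQuest\\
\hline
0.146 & 0.160 & 0.141 & 0.165 & $0.176\pm0.032$\\
0.181 & 0.104 & 0.087 & 0.107 & $0.111\pm0.016$\\
0.222 & 0.065 & 0.051 & 0.066 & $0.092\pm0.017$\\
0.263 & 0.040 & 0.030 & 0.041 & $0.043\pm0.013$\\
0.324 & 0.020 & 0.014 & 0.020 & $0.024\pm0.006$\\
0.395 & 0.009 & 0.005 & 0.009 & $0.015\pm0.007$\\
\end{tabular}
\end{table}

\begin{references}
\bibitem{input}The fit of Ref.~\cite{ct18} has $T_2\approx0.156$ and
$T_4\approx0.022$ at $Q=2$~GeV.  Leading-order evolution to $25.5~{\rm GeV}^2$,
with $\alpha_s$ falling by a factor 0.71, gives 0.135 and 0.0165.  Our form has
0.131 and 0.0161.
\end{references}

\end{document}
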